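\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks[1]

\begin{document}

\title[Non-convex curves and traveling waves]
{Convergence of non-convex curves to traveling waves under an area preserving curvature flow with contact angle condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the area-preserving curvature flow of a plane curve whose endpoints slide on the $x$-axis with contact angles $\psi_\pm\in(0,\pi)$. We prove that every global-in-time solution converges exponentially to a traveling wave. No convexity, embeddedness, a priori bound or restriction on the winding number is assumed. We also prove a Grayson-type theorem: if $\psi_++\psi_-\le\pi$, then an embedded curve whose union with the exposed part of the axis never turns back by more than $\pi$ stays smooth and embedded for all time. For larger contact angles the same holds unless the endpoints collide. Examples show that neither occurrence of $\pi$ can be increased.
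\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the long-time behavior of a plane curve that moves by the area-preserving curvature flow while its endpoints slide along the $x$-axis with prescribed, possibly different, contact angles. Let $X=(x,y):[-1,1]\times[0,T)\to\mathbb R^2$ parametrize regular curves $\gamma(t)$ of length $L(t)$, and let $s$ be the arc-length measured from $X(-1,t)$. We write
\[
\cT=X_s=(\cos\theta,\sin\theta),\qquad \cN=(-\sin\theta,\cos\theta),\qquad k=-\theta_s,
\]
with a continuous real-valued angle $\theta$. The problem reads
\begin{align}
&V:=\langle X_t,\cN\rangle=\lambda(t)-k,\qquad \lambda(t):=\frac1{L(t)}\int_{\gamma(t)}k\,ds,\label{flow}\\
&y(\pm1,t)=0,\label{bc1}\\
&\theta(-1,t)=\psi_-,\qquad \theta(1,t)=-\psi_+-2\pi m,\label{bc2}
\end{align}
where $\psi_\pm\in(0,\pi)$ are the contact angles and $m\in\mathbb Z$ is the winding number. The reflection $x\mapsto-x$ replaces $(\psi_\pm,m)$ by $(\pi-\psi_\pm,-m-1)$. We may therefore assume $m\ge0$, so that
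\[
\Psi:=\int_{\gamma(t)}k\,ds=\psi_++\psi_-+2\pi m>0,\qquad \lambda=\Psi/L .
\]
An initial curve is any regular $C^2$ curve satisfying \eqref{bc1} and \eqref{bc2}, and $T$ always denotes the maximal existence time. We put $x_\pm(t)=x(\pm1,t)$. A curve is called convex if $k\ge0$. (The papers \cite{K,SK} use $\kappa=-k$ and call such curves concave.)

We first recall what is known. The flow preserves the signed area $A=\int_\gamma y\,dx$ and decreases the energy
\[
E=L-x_+\cos\psi_++x_-\cos\psi_- .
\]
When $\psi_+\ne\psi_-$, this energy has no critical point under the area constraint, and it tends to $-\infty$ along horizontal translations. The candidates for the asymptotic states are then the traveling waves $\cW+ct\vec e_1$, where $\vec e_1=(1,0)$. The following results are available for $m=0$.
\begin{itemize}
\item For acute angles, Shimojo and Kagaya \cite{SK} showed that strictly convex graphs exist globally with bounded length and curvature, and that the traveling wave is locally stable.
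\item For all angles, Kagaya and Kohsaka \cite{KK} showed that a traveling wave exists and is unique up to scaling and translation.
\item Kagaya \cite{K} proved convergence to the traveling wave for embedded, strictly convex initial curves, provided that the solution is global and that its length and curvature stay bounded.
\end{itemize}
Remarks 3.4, 3.5 and 3.11 of \cite{K} leave open whether embeddedness is preserved, whether these bounds hold, and what happens to non-convex curves, in particular to those of non-positive area.

Our first result classifies all global solutions. For each $\psi_\pm$ and $m$, Lemma \ref{lem:wave} below gives a strictly convex traveling wave, which can be scaled to have any positive area.

\begin{thm}\label{thm1}
Let $\psi_\pm\in(0,\pi)$ and $m\ge0$, and let $\gamma(0)$ be an arbitrary initial curve. If $T=\infty$, then $A>0$, and $\gamma(t)$ is strictly convex for large $t$. Moreover, let $X_{\cW}+c_{\cW}t\vec e_1$ be the traveling wave of area $A$. There are $x_0\in\mathbb R$ and $\mu>0$ such that, in constant speed parametrizations,
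\[
\big\|X(\cdot,t)-X_{\cW}-(x_0+c_{\cW}t)\vec e_1\big\|_{C^j}\le C_je^{-\mu t}\qquad\text{for all } j\ge0,\ t\ge1 .
\]
\end{thm}

Thus every hypothesis of the main theorem of \cite{K} can be dropped, except for the necessary one that $T=\infty$. It also follows that every solution with $A\le0$ becomes singular in finite time.

Our second result gives global existence for non-convex curves, with no smallness condition. We assume the following at $t=0$.
\begin{itemize}
\item[(A1)] $X$ is injective, $y>0$ on $(-1,1)$, and $x_-<x_+$.
\item[(A2)] $|\theta|\le\pi$, and $\theta(q)-\theta(p)\le\pi$ whenever $p<q$.
\end{itemize}
Condition (A1) implies $m=0$ and $A>0$. To interpret (A2), prolong the curve by the two half-lines of the axis outside $[x_-,x_+]$. Then (A2) says that no piece of the prolonged curve turns to the left by more than $\pi$.

\begin{thm}\label{thm2}
Assume {\rm(A1)} and {\rm(A2)}.
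\begin{itemize}
\item[(i)] If $\psi_++\psi_-\le\pi$, then $T=\infty$, $\gamma(t)$ satisfies {\rm(A1)} for all $t$, and $\gamma(t)$ converges to the traveling wave as in Theorem \ref{thm1}.
\item[(ii)] If $\psi_++\psi_->\pi$, the same holds unless $x_-(t)=x_+(t)$ at some time $t<T$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
Assume {\rm(A1)}. The conclusion of Theorem \ref{thm2}\,{\rm(i)} holds if $\gamma(0)$ is a graph over the $x$-axis. It also holds if $\psi_++\psi_-\le\pi$ and $\gamma(0)$ is star-shaped, that is, $\langle X-O,\cN\rangle>0$ for some point $O$ of the axis between the endpoints.
\end{cor}

Both thresholds in Theorem \ref{thm2} are optimal.

\begin{thm}\label{thm3}
{\rm(i)} For all $\psi_\pm\in(0,\pi)$ and $\ve>0$ there is a smooth initial curve satisfying {\rm(A1)}, $-\psi_+\le\theta\le\pi+\ve$ and $\theta(q)-\theta(p)\le\pi$ for $p<q$, whose curvature blows up in finite time.

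{\rm(ii)} Whenever $\psi_++\psi_->\pi$, there is a strictly convex initial curve satisfying {\rm(A1)} whose endpoints cross in finite time.
\end{thm}

A convex solution survives such a crossing (Proposition \ref{prop:convex}). We do not decide whether a non-convex solution as in Theorem \ref{thm2}\,(ii) can become singular after its endpoints have crossed.

We now describe related work and the origin of our tools. For closed curves, the flow \eqref{flow} goes back to Gage \cite{G}, who treated convex curves. Miura \cite{Mi} proved that every global solution converges to a possibly multiply covered circle, which answered a question of Escher and Ito \cite{EI}. Theorem \ref{thm1} is the counterpart of this result for contact angles, and we follow Miura in using scale-invariant quantities to include zero area. His argument rests on the monotonicity of the length, which fails here. For open curves, Hiroi \cite{Hi} recently proved convergence to circular arcs between two intersecting lines, for data with small curvature oscillation and for angles that make the energy control the length. See also \cite{Ma} for orthogonal contact and \cite{GMSW} for graphs moving by $V=1-k$.

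We replace the coercivity of $E$ in two steps. A barrier bounds the drift of the endpoints, and this is enough to show that global solutions become convex. That step also uses the classical monotonicity of the total absolute curvature (see \cite{Al}). We then show that the anisotropic length whose Wulff shape is the traveling wave is a coercive Lyapunov functional, although the equation itself is isotropic. Such lengths are familiar from anisotropic flows \cite{G2,CZ}.

Condition (A2) is modeled on the condition of Dittberner \cite{D} for curves without boundary. She proved global existence by combining Huisken's distance comparison \cite{Hu} with a blow-up analysis; see \cite{GZZ} for an application to star-shaped closed curves. We show instead that the chord-arc profile of Andrews and Bryan \cite{AB} is compatible with the forcing term, so that it bounds the curvature directly. For curve shortening with orthogonal contact, Langford and Zhu \cite{LZ} extend the chord-arc method to the boundary by reflection. For general angles we treat the boundary by a separate estimate.

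Section \ref{sec2} contains the local theory and a smoothing estimate. In Section \ref{sec3} we estimate the length and describe the traveling waves. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}, respectively. Constants may always depend on $\psi_\pm$ and $m$.

\section{Short time existence}\label{sec2}

Along normal trajectories, the standard formulas \cite[Chapter 1]{CZ} give
\begin{equation}\label{evol}
X_t=X_{ss}+\lambda\cN,\qquad \theta_t=\theta_{ss},\qquad \partial_t(ds)=kV\,ds .
\end{equation}
By \eqref{bc1}, the endpoints have tangential velocity $-V\cot\theta$, and
\begin{equation}\label{ends}
x_\pm'=\pm\frac{V(\pm1,t)}{\sin\psi_\pm}.
\end{equation}
It follows that
\begin{equation}\label{energy}
A'=\int_\gamma V\,ds=0,\qquad E'=\int_\gamma kV\,ds=\Psi\lambda-\int_\gamma k^2\,ds .
\end{equation}
Since $|y|\le L/2$, we also have $L^2\ge2|A|$.

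As in \cite{GMSW,SK,K}, we use the variables
\[
z=\frac sL\in[0,1],\qquad \tau=\int_0^t\frac{dt}{L^2},
\]
and put $v(z,\tau)=\theta$ and $K=-v_z=Lk$. The problem becomes
\begin{equation}\label{veq}
v_\tau=v_{zz}+b\,v_z,\qquad v(0,\tau)=\psi_-,\qquad v(1,\tau)=-\psi_+-2\pi m,
\end{equation}
together with $(\log L)_\tau=Q$, where
\begin{align*}
b&=-(\Psi-K(0,\tau))\cot\psi_-+zQ-\int_0^zK(\Psi-K)\,dz,\\
Q&=(\Psi-K(0,\tau))\cot\psi_-+(\Psi-K(1,\tau))\cot\psi_++\int_0^1K(\Psi-K)\,dz .
\end{align*}
The curve is recovered from \eqref{ends} and
\begin{equation}\label{recover}
X=(x_-,0)+L\int_0^z(\cos v,\sin v)\,dz .
\end{equation}

\begin{lem}\label{lem:local}
Every initial curve generates a maximal solution, unique up to reparametrization and smooth for $t>0$. The function $v(\cdot,\tau)\in C^1([0,1])$ depends continuously on $\tau\ge0$ and on $v(\cdot,0)\in C^1([0,1])$.

If $\|K(\cdot,\tau_0)\|_\infty\le M$, then $v$ exists with $\|K\|_\infty\le C(M)$ for $\tau_0\le\tau\le\tau_0+\sigma_0(M)$. On this interval, every derivative of $v$ is bounded in terms of $M$, its order and a positive lower bound for $\tau-\tau_0$. In particular, if $A\ne0$ and $T<\infty$, then $k$ is unbounded.
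\end{lem}

\begin{proof}
This is the local theory of \cite{GMSW,SK} and \cite[Section 2]{K}, which depends neither on embeddedness nor on $m$. We recall the mechanism. The map $v\mapsto bv_z$ is Lipschitz from bounded subsets of $C^1$ to $C^0$. The Dirichlet heat semigroup is strongly continuous on the $C^1$ functions vanishing at $z=0,1$, and it maps $C^0$ to this space with norm $O(\tau^{-1/2})$. Hence \eqref{veq} is solved by a contraction in $C([\tau_0,\tau_0+\sigma_0];C^1)$, and Schauder estimates give the higher regularity.

If $k$ is bounded and $T<\infty$, then $|L'|\le C(1+L)$ because $L\ge\sqrt{2|A|}>0$. So $K$ is bounded and the solution extends beyond $T$.
\end{proof}

We need a smoothing estimate in terms of the weaker quantity
\[
J:=\int_0^1K^2\,dz=L\int_\gamma k^2\,ds .
\]

\begin{lem}\label{lem:smooth}
For each $M$ there is $\sigma>0$ with the following property. If $v$ exists for all $\tau\ge0$ and $J(\tau_0)\le M$ for some $\tau_0>0$, then every derivative of $v$ is bounded on $[0,1]\times[\tau_0+\sigma,\tau_0+2\sigma]$ by a constant depending only on $M$ and on its order.
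\end{lem}

\begin{proof}
We have
\[
\|b\|_\infty\le C(1+J+\|K\|_\infty),\qquad \|K\|_\infty^2\le J+2J^{1/2}\|K_z\|_2 .
\]
Since $v_\tau=0$ at $z=0,1$, Young's inequality yields
\[
J_\tau=-2\int_0^1v_{zz}v_\tau\,dz\le-\|K_z\|_2^2+\|b\|_\infty^2J\le C(1+J)^3 .
\]
Thus $J\le M+1$ on $[\tau_0,\tau_0+2\sigma]$ for some $\sigma=\sigma(M)$. On this interval $\|bv_z\|_2\le C(1+\|K\|_\infty)$, and Duhamel's formula gives
\[
\|K(\tau)\|_\infty\le C(\tau-\tau_0)^{-1/4}+C\int_{\tau_0}^\tau(\tau-\tau')^{-3/4}\big(1+\|K(\tau')\|_\infty\big)\,d\tau' .
\]
By the singular Gronwall inequality \cite[Lemma 7.1.1]{He}, we obtain $\|K(\tau)\|_\infty\le C(\tau-\tau_0)^{-1/4}$. Now apply Lemma \ref{lem:local}.
\end{proof}

We will also use Angenent's theorem \cite{An} in the following form. Let $\theta_0$ be different from the two boundary values in \eqref{veq}. Then the number of zeros of $v(\cdot,\tau)-\theta_0$ is finite for $\tau>0$ and non-increasing, and it drops strictly across any time at which a multiple zero occurs.

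\section{Preliminaries}\label{sec3}

\subsection{Growth of the length}

The energy identity becomes useful once the displacement of the endpoints is controlled.

\begin{lem}\label{lem:length}
Put $G(t)=L(0)+\int_0^t\lambda\,dt$. There is $C_0=C_0(\psi_\pm,m)$ such that
\begin{equation}\label{tent}
L(t)+\int_0^t\!\!\int_{\gamma}k^2\,ds\,dt\le C_0G(t)\qquad\text{for } t<T .
\end{equation}
Moreover, the following statements hold.
\begin{itemize}
\item[(i)] Let $A\ne0$ and $t_1<\infty$. For $t<\min\{t_1,T\}$, the quantities $L$ and $\lambda$ lie between positive constants, and the left side of \eqref{tent} is bounded. The bounds depend only on $t_1$, an upper bound for $L(0)$ and a lower bound for $|A|$.
\item[(ii)] If $T=\infty$, then $\tau\to\infty$ as $t\to\infty$, and $\liminf_{t\to\infty}J\le C_0\Psi$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $B>\max|\cot\psi_\pm|$ and let $f$ be either of the functions $\pm x+By$. Then $f_s>0$ at $p=-1$ and $f_s<0$ at $p=1$, so $f$ attains its maximum in the interior. By \eqref{evol}, $f_t-f_{ss}\le\sqrt{1+B^2}\,\lambda$. Therefore
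\[
\max_{\gamma(t)}f\le\max_{\gamma(0)}f+\sqrt{1+B^2}\int_0^t\lambda\,dt .
\]
Evaluating both choices of $f$ at the endpoints, we find
\[
|x_\pm(t)-x_-(0)|\le\sqrt{1+B^2}\,G(t).
\]
Integration of \eqref{energy} now gives \eqref{tent}. Statement (i) follows from \eqref{tent} and $\lambda\le\Psi/\sqrt{2|A|}$.

Let $T=\infty$. By \eqref{tent}, $G'=\Psi/L\ge\Psi/(C_0G)$, so $G\to\infty$. Also
\[
d\tau=\frac{dG}{\Psi L}\ge\frac{dG}{C_0\Psi G},
\]
so $\tau\to\infty$. Finally, \eqref{tent} gives $\int_0^tJ\,G'\,dt\le C_0\Psi G(t)$, which implies the bound on $\liminf J$.
\end{proof}

\subsection{Traveling waves}

Wherever $k>0$, the angle $\theta$ is a local coordinate. In this coordinate the radius of curvature $r=1/k$ and the support function $S=\langle X,\cN\rangle$ satisfy
\begin{equation}\label{support}
\begin{gathered}
X_\theta=-r\cT,\qquad S_{\theta\theta}+S=r,\qquad y=S\cos\theta-S_\theta\sin\theta,\\
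S_t=V,\qquad k_t=k^2(k_{\theta\theta}+k-\lambda).
\end{gathered}
\end{equation}
By \eqref{bc1}, both $f=S$ and $f=V$ satisfy
\begin{equation}\label{robin}
f_\theta=f\cot\theta
\end{equation}
at an endpoint where $k>0$.

For a strictly convex curve, $\theta$ runs through $I=[-\psi_+-2\pi m,\psi_-]$, which has length $\Psi$. The operator $\partial_\theta^2+1$ is symmetric on $I$ under \eqref{robin}. We have
\[
\int_Ir\,d\theta=L,\qquad \int_Ir\sin\theta\,d\theta=0,
\]
and
\begin{equation}\label{area}
A=\frac12\int_ISr\,d\theta=\cA(r):=\int_Ir(\theta)\cos\theta\int_\theta^{\psi_-}r(\vartheta)\sin\vartheta\,d\vartheta\,d\theta .
\end{equation}
The quadratic form $\cA$ is bounded on $L^1(I)$.

For $m=0$, the existence of the wave in the next lemma is due to \cite{KK}. The property we need is the positivity of its support function.

\begin{lem}\label{lem:wave}
There is a unique $c\in\mathbb R$ such that $\omega:=1+c\sin\theta$ is positive on $I$ and $\int_I\omega^{-1}\sin\theta\,d\theta=0$. The curve $\cW$ with curvature $\omega$ given by
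\[
x_*(\theta)=-\frac{\log\omega}{c},\qquad y_*(\theta)=\int_\theta^{\psi_-}\frac{\sin\vartheta}{\omega(\vartheta)}\,d\vartheta
\]
(with $x_*=-\sin\theta$ if $c=0$) has length $\Psi$ and is a traveling wave of speed $c$. Its support function $S_*$ is positive on $I$. In particular, its area $A_*$ is positive.
\end{lem}

\begin{proof}
The values of $c$ with $\omega>0$ on $I$ form a bounded open interval. On this interval $\int_I\omega^{-1}\sin\theta\,d\theta$ is strictly decreasing in $c$. It tends to $+\infty$ and $-\infty$ at the two ends, where the Lipschitz function $\omega$ acquires a zero. This determines $c$. The length of $\cW$ is
\[
\int_I\frac{d\theta}\omega=\int_I\frac{1+c\sin\theta}{\omega}\,d\theta=\Psi .
\]
Hence $\lambda=1$ and $V=-c\sin\theta=\langle c\vec e_1,\cN\rangle$, so $\cW+ct\vec e_1$ is a solution.

We have $S_*=-x_*\sin\theta+y_*\cos\theta$, and $-x_*\sin\theta>0$ whenever $\sin\theta\ne0$. We first show that $S_*>0$ on $I\cap\pi\mathbb Z$. If $m=0$, this set is $\{0\}$, and $y_*(0)>0$.

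If $m\ge1$, then $|c|<1$. Thus $y_*$ is defined on $\mathbb R$, and $y_*(\theta-2\pi)-y_*(\theta)$ is constant. The function $y_*$ is strictly monotone between consecutive multiples of $\pi$ and vanishes at both ends of $I$. Hence
\[
y_*(0)>0,\quad y_*(-2\pi m)>0,\quad y_*(\pi)<0,\quad y_*(-\pi-2\pi m)<0 .
\]
An arithmetic progression has constant sign if its first and last terms have the same sign. So $S_*=y_*\cos\theta>0$ on $I\cap\pi\mathbb Z$.

It follows that on each component of $I\setminus\pi\mathbb Z$ the function $S_*/|\sin\theta|$ attains its minimum, either at an end of $I$ or at a critical point. Since $(S_*/\sin\theta)_\theta=-y_*/\sin^2\theta$, in both cases $y_*=0$ at that point. There $S_*=-x_*\sin\theta>0$. Thus $S_*>0$ on $I$, and $A_*>0$ by \eqref{area}.
\end{proof}

For $\rho>0$, the family $\rho\cW+(c/\rho)t\vec e_1$ is a traveling wave of area $\rho^2A_*$. These are the waves in Theorem \ref{thm1}.

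\section{Global stability of traveling waves}\label{sec4}

We first show that a global solution becomes convex. At this stage we do not know that its length is bounded from above or below.

\begin{lem}\label{lem:eventual}
If $k\ge0$ at some time, then $k>0$ on $[-1,1]$ at all later times. If $T=\infty$, then $k>0$ for all large $t$.
\end{lem}

\begin{proof}
By \eqref{veq}, the function $f=K$ solves the linear problem
\[
f_\tau=(f_z+bf)_z,\qquad f_z+bf=0\quad\text{at } z=0,1 .
\]
This problem conserves $\int_0^1f\,dz$. By the strong maximum principle and the Hopf lemma, nonzero data $f\ge0$ become strictly positive on $[0,1]$. Since $\int_0^1K\,dz=\Psi>0$, the first claim follows.

Now evolve the positive and negative parts of $K(\cdot,\tau_1)$ separately by the linear problem. We see that $\int_0^1|K|\,dz$ is non-increasing. We also see that it is strictly smaller for $\tau>\tau_1$ than at $\tau_1$ if $K(\cdot,\tau_1)$ changes sign.

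Let $T=\infty$. By Lemma \ref{lem:length}\,(ii), there are $\tau_j\to\infty$ with $J(\tau_j)$ bounded. By Lemma \ref{lem:smooth}, a subsequence of $v(\cdot,\tau_j+\cdot)$ converges smoothly on $[0,1]\times[\sigma,2\sigma]$ to a solution $v^\infty$ of \eqref{veq}. Put $K^\infty=-v^\infty_z$. The integral $\int_0^1|K^\infty|\,dz$ is constant in time, because it equals $\lim_{\tau\to\infty}\int_0^1|K|\,dz$. Applying the previous paragraphs to $v^\infty$, we obtain $K^\infty(\cdot,\sigma)\ge0$ and then $K^\infty(\cdot,2\sigma)>0$. Hence $K(\cdot,\tau_j+2\sigma)>0$ for large $j$.
\end{proof}

For strictly convex curves we define
\[
\cF:=\int_\gamma S_*(\theta)\,ds=\int_IS_*r\,d\theta,\qquad
D:=\int_0^1\frac{(K-\Psi\omega(v))^2}{\omega(v)}\,dz .
\]
The functional $\cF$ is invariant under translations, and Lemma \ref{lem:wave} gives
\begin{equation}\label{coercive}
L\min_IS_*\le\cF\le L\max_IS_* .
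\end{equation}
If $\psi_+=\psi_-$, then $S_*=1-\cos\psi_+\cos\theta$ and $\cF=E$.

\begin{lem}\label{lem:lyap}
A strictly convex solution satisfies
\begin{equation}\label{lyap}
\frac{d\cF}{dt}=-\frac DL .
\end{equation}
Furthermore,
\begin{equation}\label{close}
J\le C(1+D),\qquad \Big\|\frac rL-\frac1{\Psi\omega}\Big\|_{L^1(I)}+\Big|\frac A{L^2}-\frac{A_*}{\Psi^2}\Big|\le CD^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
We have $r_t=V_{\theta\theta}+V$. Since $S_*$ and $V$ both satisfy \eqref{robin},
\[
\frac{d\cF}{dt}=\int_IS_*(V_{\theta\theta}+V)\,d\theta=\int_I\frac{\lambda-k}{\omega}\,d\theta=\frac1L\Big(\Psi^2-\int_0^1\frac{K^2}{\omega(v)}\,dz\Big).
\]
Here we used $\int_I\omega^{-1}d\theta=\Psi$ and $|d\theta|=K\,dz$. By \eqref{bc1}, $\int_0^1\sin v\,dz=0$, and so $\int_0^1\omega(v)\,dz=1$. Expanding the square in $D$ therefore gives
\[
D=\int_0^1\frac{K^2}{\omega(v)}\,dz-\Psi^2 .
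\]
This proves \eqref{lyap} and the bound on $J$. Next,
\[
\Big\|\frac rL-\frac1{\Psi\omega}\Big\|_{L^1(I)}=\int_0^1\frac{|K-\Psi\omega(v)|}{\Psi\omega(v)}\,dz\le CD^{1/2}.
\]
The estimate on the area follows from \eqref{area}, since $r/L$ and $1/(\Psi\omega)$ both have norm $1$ in $L^1(I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{lem:eventual}, we may shift time and assume that the solution is smooth and strictly convex for $t\ge0$.

\emph{Step 1: the area and the length.} By \eqref{coercive} and \eqref{lyap}, $L$ is bounded and $(\cF^2)'\le-2(\min S_*)D$. Hence
\[
\int_0^\infty D\,dt<\infty,
\]
and $D(t_j)\to0$ for some $t_j\to\infty$. By \eqref{close}, $A/L(t_j)^2\to A_*/\Psi^2>0$. Therefore $A>0$, and $L$ lies between two positive constants. After scaling we may assume $A=A_*$.

\emph{Step 2: uniform regularity.} By Step 1, $\int_0^\infty D\,d\tau<\infty$. Let $\sigma$ be given by Lemma \ref{lem:smooth} for $M=2C$, with $C$ as in \eqref{close}. For large $\tau$, the interval $[\tau-2\sigma,\tau-\sigma]$ contains a time at which $D\le1$, and hence $J\le M$. So all derivatives of $v$ are bounded uniformly for large times. In particular, $|dD/dt|\le C$.

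\emph{Step 3: exponential decay.} Put $r_*=1/\omega$. Since $A=A_*$, \eqref{close} gives
\begin{equation}\label{close2}
|L-\Psi|+\|r-r_*\|_{L^1(I)}\le CD^{1/2}.
\end{equation}
We expand \eqref{area} around $r_*$. By the symmetry of $\partial_\theta^2+1$ and the identity $\int_IS_*r_*\,d\theta=2A_*$,
\[
0=A-A_*=\int_IS_*(r-r_*)\,d\theta+\cA(r-r_*)=\cF-2A_*+\cA(r-r_*).
\]
Thus $|\cF-2A_*|\le CD$ by \eqref{close2}. As $\cF$ is non-increasing and $D(t_j)\to0$, it decreases to $2A_*$. By \eqref{lyap}, there is $\mu_0>0$ with
\[
(\cF-2A_*)'\le-\mu_0(\cF-2A_*).
\]
Hence $\int_t^\infty D\,dt\le Ce^{-\mu_0t}$. Since $|dD/dt|\le C$, we conclude that $D(t)^2\le Ce^{-\mu_0t}$.

\emph{Step 4: convergence of the curve.} The angle function $v_*$ of $\cW$ solves $(v_*)_z=-\Psi\omega(v_*)$ with $v_*(0)=\psi_-$. On the other hand, $\|v_z+\Psi\omega(v)\|_2\le CD^{1/2}$. Gronwall's inequality in $z$ gives $\|v-v_*\|_\infty\le CD^{1/2}$. Interpolating with the bounds of Step 2, we find
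\[
\|v-v_*\|_{C^j}\le C_je^{-\mu t},\qquad \mu=\mu_0/8 .
\]
By \eqref{close2}, $|L-\Psi|\le Ce^{-\mu t}$ as well. Then \eqref{ends} gives $|x_-'-c|\le Ce^{-\mu t}$, so $x_--ct$ converges exponentially. The theorem follows from \eqref{recover}.
\end{proof}

\section{Global existence for non-convex curves}\label{sec5}

Throughout this section we assume (A1) and (A2). In particular, $m=0$, $A>0$ and $\lambda\le\bar\lambda:=\Psi/\sqrt{2A}$.

\subsection{Estimates near the axis}

The two lemmas of this subsection remain valid if the curve loses embeddedness.

\begin{lem}\label{lem:angle}
There are $t_0\in(0,T)$ and $\delta\in(0,\pi)$ such that {\rm(A1)} holds for $t\le t_0$ and
\begin{equation}\label{strict}
|\theta|\le\pi-\delta,\qquad \theta(q)-\theta(p)\le\pi-\delta\quad\text{for } p<q
\end{equation}
holds for $t_0\le t<T$. Moreover, $y>0$ on $(-1,1)\times[0,T)$.
\end{lem}

\begin{proof}
Condition (A1) persists for a short time $t_0$ by $C^1$ continuity. The strong maximum principle for \eqref{veq} gives $|v|<\pi$ for $\tau>0$. The function $u=v(z_2,\tau)-v(z_1,\tau)$ solves
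\[
u_\tau=u_{z_1z_1}+u_{z_2z_2}+b(z_1,\tau)u_{z_1}+b(z_2,\tau)u_{z_2}
\]
in the triangle $0<z_1<z_2<1$. On the boundary of the triangle, $u\le\pi-\min\psi_\pm$. Hence also $u<\pi$ for $\tau>0$. The weak maximum principle, started at $t_0$, gives \eqref{strict}.

Near the endpoints, $y>0$ by \eqref{bc2}. At a first interior zero of $y$ we would have $y_s=0$, $y_{ss}\ge0$ and $y_t\le0$. By \eqref{strict}, $\theta=0$ there. This contradicts $y_t=y_{ss}+\lambda\cos\theta$.
\end{proof}

\begin{lem}\label{lem:wall}
Suppose $T<\infty$. There are $H>0$ and $t_1\in[t_0,T)$ such that, for $t\in[t_1,T)$, the part of $\gamma(t)$ in $\{y\le2H\}$ consists of two graphs $x=u^\pm(y,t)$, $0\le y\le2H$, with $u^\pm(0,t)=x_\pm(t)$. The derivatives $u^\pm_y$ and $u^\pm_{yy}$ are bounded uniformly in $t$.
\end{lem}

\begin{proof}
\emph{Step 1: critical points of the height.} By \eqref{strict}, the critical points of $y$ are the zeros of $\theta$. By Angenent's theorem there is $t_1$ such that all these zeros are simple for $t\in[t_1,T)$. They move smoothly, and they are alternately local maxima and local minima of $y$, beginning and ending with a maximum.

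Along a local minimum, $y$ has time derivative $y_{ss}+\lambda>0$. So these critical values stay above a positive constant. If there is a local minimum, then each local maximum lies above a neighboring one. Otherwise the only critical value is $\max y\ge A/L$, and $L$ is bounded by Lemma \ref{lem:length}\,(i).

Thus there is $H>0$ such that all critical values exceed $4H$. The part of $\gamma(t)$ in $\{y\le4H\}$ therefore consists of two graphs over $[0,4H]$. We have $\theta>0$ on the one starting at $x_-$, and $\theta<0$ on the other. We treat the first graph; for the second, replace $\theta$ by $-\theta$.

\emph{Step 2: the slope.} As a function of $(y,t)$, the angle satisfies by \eqref{evol}
\begin{equation}\label{thetay}
\theta_t=\sin^2\theta\,\theta_{yy}-\lambda\cos\theta\,\theta_y,\qquad \theta(0,t)=\psi_- .
\end{equation}
Choose $\ve>0$ so small that $4H\ve<\pi/2$ and $4H\ve<\theta$ at time $t_1$. We claim that $\theta>\ve(4H-y)$. This holds at $y=0$, at $y=4H$ and at $t=t_1$. At a first interior contact we would have
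\[
\theta_y=-\ve,\qquad \theta_{yy}\ge0,\qquad \theta_t\le0,\qquad \cos\theta>0,
\]
contradicting \eqref{thetay}. Hence $\ve H\le\theta\le\pi-\delta$ for $y\le3H$. In particular $u^-_y=\cot\theta$ is bounded there.

\emph{Step 3: the curvature.} The function $g=\theta_y=-k/\sin\theta$ solves
\[
g_t=\big(\sin^2\theta\,g_y-\lambda\cos\theta\,g\big)_y ,
\]
and the flux on the right equals $\theta_t$, which vanishes at $y=0$. So the even extension of $g$ is a weak solution, on $(-3H,3H)\times(t_1,T)$, of a uniformly parabolic equation in divergence form with bounded coefficients. It lies in $L^2$ of this rectangle by Step 2 and Lemma \ref{lem:length}\,(i).

For such equations, the supremum of a solution on a smaller rectangle with the same final time is bounded by a multiple of its $L^2$ norm \cite[Chapter III, Section 8]{LSU}. Thus $g$ is bounded for $y\le2H$ and $t$ near $T$, and so is $u^-_{yy}=-g/\sin^2\theta$. For the remaining times the solution is smooth.
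\end{proof}

\subsection{A chord-arc estimate}

For two points of $\gamma(t)$, let $d$ be their distance in the plane and $\ell$ the length of the arc between them. Following \cite{AB}, we compare $d$ with
\[
\varphi_a(\ell):=\frac{\arctan(a\ell)}a,\qquad a>0 .
\]
This function is increasing and strictly subadditive in $\ell$. It is decreasing in $a$ and smaller than $\pi/(2a)$.

If $|k|\le C$ on an arc of length $\ell\le1/C$, then
\[
d\ge\int_{-\ell/2}^{\ell/2}\cos(Cs)\,ds\ge\ell-\frac{C^2\ell^3}{24}\ge\varphi_C(\ell).
\]
Consequently, for any $C,d_0>0$, the inequality $d\ge\varphi_a(\ell)$ holds for all $a\ge\max\{C,\pi/(2d_0)\}$ at every pair of points such that
\begin{equation}\label{criterion}
d\ge d_0,\quad\text{or}\quad \ell\le1/C\ \text{ and }\ |k|\le C\ \text{ on the arc between them.}
\end{equation}

\begin{lem}\label{lem:chord}
Let $t_0\le t'<t''\le T$ and $H\ge0$. Suppose that for $t\in[t',t'')$ the part $\Gamma(t)$ of $\gamma(t)$ in $\{y\ge H\}$ is a single subarc, with continuously moving ends and with $y>H$ in its interior. Let
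\[
a\ge2\bar\lambda\,\big(\sin(\delta/2)\big)^{-3/2}.
\]
Assume that $d\ge\varphi_a(\ell)$ for all pairs on $\Gamma(t')$, and for all pairs on $\Gamma(t)$, $t\in[t',t'')$, that include an end of $\Gamma(t)$. Then $d\ge\varphi_a(\ell)$ for all pairs on $\Gamma(t)$, $t\in[t',t'')$. In particular, $\Gamma(t)$ is embedded and $k^2\le8a^2$ on it.
\end{lem}

\begin{proof}
The curvature bound follows from the chord-arc bound by comparing the expansions
\[
d=\ell-k^2\ell^3/24+o(\ell^3),\qquad \varphi_a=\ell-a^2\ell^3/3+o(\ell^3).
\]
Fix $\eta\in(0,1)$ and put $\chi=(1-\eta)\varphi_a$ and $Z=d-\chi(\ell)$. It suffices to prove that $Z>0$ for distinct parameters.

This holds for small $\ell$, locally uniformly in time. If it fails, there is a first time $t>t'$ at which $Z=0$ at two interior points $X_1,X_2$ of $\Gamma(t)$, with arc-lengths $s_1<s_2$. At this time $Z\ge0$ for all pairs, so $\Gamma(t)$ is embedded. Put $e=(X_2-X_1)/d$. The first derivatives of $Z$ in $s_1$ and $s_2$ vanish, which gives
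\[
\langle e,\cT_1\rangle=\langle e,\cT_2\rangle=\chi'(\ell)=:\cos\beta,\qquad 0<\beta<\pi/2 .
\]

\emph{Step 1: the turning of the arc.} The open chord from $X_1$ to $X_2$ does not meet $\Gamma(t)$. Indeed, if it contained a point $X_3$ of $\Gamma(t)$, then
\[
d=d_{13}+d_{32}\ge\chi(\ell_{13})+\chi(\ell_{32})>\chi(\ell_{13}+\ell_{32})\ge\chi(\ell).
\]
So the chord and the arc from $X_1$ to $X_2$ form a Jordan curve in $\{y>H\}$. The two remaining pieces of $\Gamma(t)$ reach the line $y=H$, and hence lie outside this Jordan curve. At each corner they leave into the sector of opening $2\pi-\beta$. Both interior angles are therefore equal to $\beta$. By the theorem of turning tangents,
\[
\int_{s_1}^{s_2}k\,ds=\theta_1-\theta_2=2\iota\beta\qquad\text{with }\iota\in\{1,-1\}.
\]
Thus $\cT_1$ and $\cT_2$ are obtained by rotating $e$ through $\iota\beta$ and $-\iota\beta$, respectively. Hence
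\[
\cT_1+\cT_2=2\cos\beta\;e,\qquad \langle e,\cN_2-\cN_1\rangle=2\iota\sin\beta .
\]

\emph{Step 2: the differential inequality.} Move $s_1$ backward and $s_2$ forward at unit speed. Since $\cT_1+\cT_2$ is parallel to $e$, the second derivative of $Z$ in this direction is
\[
\langle e,X_{ss}(s_2)-X_{ss}(s_1)\rangle-4\chi''\ge0 .
\]
By \eqref{evol} and the Cauchy--Schwarz inequality,
\begin{align*}
d_t&=\langle e,X_{ss}(s_2)-X_{ss}(s_1)\rangle+2\iota\lambda\sin\beta,\\
\ell_t&=\int_{s_1}^{s_2}k(\lambda-k)\,ds\le2\iota\lambda\beta-\frac{4\beta^2}\ell .
\end{align*}
Since $\varphi_a'=(1+a^2\ell^2)^{-1}\ge\cos\beta$, we have
\[
\chi''=-\frac2\ell\,\chi'\,(1-\varphi_a')\ge-\frac{2\cos\beta}\ell(1-\cos\beta).
\]
Combining these facts, we obtain
\begin{equation}\label{key}
0\ge Z_t\ge\frac{4\cos\beta}\ell\big(\beta^2-2(1-\cos\beta)\big)+2\iota\lambda(\sin\beta-\beta\cos\beta).
\end{equation}
For $0<\beta<\pi/2$,
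\[
\beta^2-2(1-\cos\beta)\ge\frac{\beta^4}{12}-\frac{\beta^6}{360}\ge\frac{\beta^4}{14},\qquad 0<\sin\beta-\beta\cos\beta\le\frac{\beta^3}3 .
\]
If $\iota=1$, then \eqref{key} is already a contradiction.

If $\iota=-1$, then $2\beta=\theta_2-\theta_1\le\pi-\delta$ by \eqref{strict}. Hence $\cos\beta\ge c_\delta:=\sin(\delta/2)$, and
\[
a^2\ell^2=\frac{1-\varphi_a'}{\varphi_a'}\le\frac{1-\cos\beta}{\cos\beta}\le\frac{\beta^2}{2c_\delta}.
\]
The right side of \eqref{key} is then at least
\[
\beta^3\Big(\frac{2\sqrt2}7\,c_\delta^{3/2}a-\frac23\bar\lambda\Big),
\]
which is positive by the choice of $a$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $[0,T_1)\subset[0,T)$ be the maximal interval on which $x_-<x_+$.

\emph{Step 1: {\rm(A1)} holds on $[0,T_1)$.} Fix $t''\in(t_0,T_1)$. On $[t_0,t'']$ the curvature is bounded. By Lemma \ref{lem:angle}, neither endpoint coincides with another point of the curve. By compactness, \eqref{criterion} holds with uniform constants for all pairs that include an endpoint, and for all pairs at time $t_0$. Lemma \ref{lem:chord}, with $H=0$ and $a$ large, shows that $\gamma(t)$ is embedded for $t<t''$.

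\emph{Step 2: if $\psi_++\psi_-\le\pi$, then $T_1=T$.} Wherever the two ends of the curve are graphs $x=u^\pm(y,t)$, they satisfy
\[
u^\pm_t=\frac{u^\pm_{yy}}{1+(u^\pm_y)^2}\pm\lambda\sqrt{1+(u^\pm_y)^2}.
\]
The width $w=u^+-u^-$ therefore satisfies
\begin{equation}\label{width}
w_t\ge\frac{w_{yy}}{1+(u^+_y)^2}-C|w_y|+2\lambda,
\end{equation}
where $C$ depends only on a bound for $u^-_{yy}$. By Step 1, $w>0$ for $t<T_1$.

Suppose $T_1<T$. The graphs are smooth near $(y,t)=(0,T_1)$. At this point $w=0$, $w_t\le0$ and
\[
w_y=-\cot\psi_+-\cot\psi_-=-\frac{\sin(\psi_++\psi_-)}{\sin\psi_+\sin\psi_-}\le0 .
\]
Since $w(\cdot,T_1)\ge0$, it follows that $w_y=0$ and $w_{yy}\ge0$ there. This contradicts \eqref{width}.

\emph{Step 3: if $T_1=T$, then $T=\infty$.} Suppose $T<\infty$, and take $H$ and $t_1$ from Lemma \ref{lem:wall}. On $[0,2H]\times[t_1,T)$ we have $w>0$, inequality \eqref{width} holds with a uniform constant, and $\inf\lambda>0$ by Lemma \ref{lem:length}\,(i).

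We claim that $w>\ve y(2H-y)$ for small $\ve$. This holds at $t=t_1$, at $y=0$ and at $y=2H$. At a first interior contact we would have $w_t\le0$, $|w_y|\le2H\ve$ and $w_{yy}\ge-2\ve$, which contradicts \eqref{width} for small $\ve$. Hence $w(H,t)\ge\ve H^2$.

Let $\Gamma(t)$ be the part of $\gamma(t)$ in $\{y\ge H\}$. Consider a pair formed by an end of $\Gamma(t)$ and another point $P$ of $\Gamma(t)$. There are three cases.
\begin{itemize}
\item If $P$ has height at least $2H$, then $d\ge H$.
\item If $P$ lies on the same graph as that end, then the curvature between them is bounded and $d\ge\ell/C$.
\item If $P$ lies on the other graph, then $d\ge w(H,t)/C$, because that graph is uniformly Lipschitz.
\end{itemize}
So \eqref{criterion} holds for these pairs with constants independent of $t$. It also holds for all pairs at time $t_1$, by Step 1. Lemma \ref{lem:chord} bounds $k$ on $\Gamma(t)$, and Lemma \ref{lem:wall} bounds it on the rest of the curve. This contradicts Lemma \ref{lem:local}.

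Together with Theorem \ref{thm1}, these three steps prove (i) and (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A graph has $|\theta|\le\pi/2$, so (A2) holds and $\psi_++\psi_-\le\pi$. On a star-shaped curve, the polar angle $\vartheta$ about $O$ decreases from $\pi$ to $0$, and $\vartheta-\pi<\theta<\vartheta$. This implies (A2).
\end{proof}

We add a complement for the convex curves considered in \cite{K}. Given Lemma \ref{lem:wall}, it follows from the well-known argument of Tso \cite{T}.

\begin{prop}\label{prop:convex}
If $\gamma(0)$ is convex and satisfies {\rm(A1)}, then $T=\infty$, whether or not the endpoints meet.
\end{prop}

\begin{proof}
Condition (A2) holds, and $k>0$ for $t>0$. Suppose $T<\infty$. By Lemma \ref{lem:wall}, $k\le C$ at the endpoints for $t$ near $T$.

The curve $\gamma(t)$ consists of a convex graph $x=u^-(y)$ and a concave graph $x=u^+(y)$, and $A=\int(u^+-u^-)\,dy$. The convex set $\{u^-<x<u^+\}$ thus has area at least $A$ and diameter at most $L$. So it contains a disk of radius $4\rho$, with $\rho>0$ independent of $t$. Fix $t'$ close to $T$, and take the support function $S$ with respect to the center of such a disk at time $t'$. Then $S\ge4\rho$ at time $t'$.

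We have $-k\le S_t\le\bar\lambda$. At an interior minimum of $S$, \eqref{support} gives $k\le1/S$, and at the endpoints $k\le C$. Hence $2\rho\le S\le C$ on $[t',T)$, provided $T-t'$ is small.

At an interior maximum of $\Phi=k/(S-\rho)$ we have $k_{\theta\theta}+k\le\Phi(1/k-\rho)$. By \eqref{support},
\[
(S-\rho)\Phi_t=k_t-\Phi S_t\le\Phi k(2-\rho k)
\]
there. So $\Phi$ and $k$ are bounded, contrary to Lemma \ref{lem:local}.
\end{proof}

\section{Sharpness of the assumptions}\label{sec6}

The singular example has a small overhang at its left end. The flow pushes the lowest point of the overhang through the axis, after which the hook at the endpoint cannot unwind.

\begin{proof}[Proof of Theorem \ref{thm3}\,{\rm(i)}]
\emph{Step 1: the initial curve.} Take a smooth convex arc $\Gamma_0$ that leaves the axis at a point $P$ with $\theta=\pi$ and $k>0$. Let it return to the axis to the right of $P$, ending in a straight segment with $\theta=-\psi_+$.

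By Lemma \ref{lem:length}\,(i), there are $\lambda_0,\lambda_1>0$ such that
\[
\lambda_0\le\lambda\le\lambda_1\qquad\text{for } t<\min\{1,T\}
\]
for every initial curve with $m=0$ whose length and area are within a factor $2$ of those of $\Gamma_0$. After a small modification of $\Gamma_0$ near $P$, we may assume that $0<k(P)<\lambda_0/8$.

For small $\eta>0$, prolong $\Gamma_0$ smoothly backward from $P$ by a hook of length at most $\eta$, lying above the axis between its two ends, with the following properties.
\begin{itemize}
\item The hook starts on the axis with a straight segment of angle $\psi_-$.
\item Next $\theta$ increases to a maximum in $(\pi,\pi+\eta]$, passing through $\pi$ with $k<0$.
\item Then $\theta$ decreases to $\pi$ at $P$, with $0\le k<\lambda_0/8$.
\end{itemize}
Such a hook is obtained by drawing the last piece first and then making the second piece turn tightly enough.

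Finally, lower the axis by $\eta'\in(0,\eta)$ and extend the two straight segments to meet it. For small $\eta$, the resulting curve satisfies (A1) and the stated bounds on $\theta$. By the maximum principle, $-\psi_+\le\theta\le\pi+\eta$ for all $t<T$.

\emph{Step 2: an upper bound for $k$.} Choose a smooth positive function $\phi_0$ on $[-\psi_+,\pi+1]$, independent of $\eta$ and $\eta'$, such that $k<\phi_0(\theta)$ on $\Gamma_0$ and
\begin{gather*}
\phi_0(\pi)=\lambda_0/4,\qquad \phi_0\ge\lambda_0/8\ \text{ on }[\pi,\pi+1],\\
\phi_0'>(\phi_0+\lambda_1)|\cot\theta|\ \text{ at }\theta=\psi_-,\qquad
\phi_0'<-(\phi_0+\lambda_1)|\cot\theta|\ \text{ at }\theta=-\psi_+ .
\end{gather*}
Fix $t_*\le1$ with $1/t_*>8\phi_0(|\phi_0''|+\phi_0)$, and put $\phi=(1+t/t_*)\phi_0$. We claim that
\[
k<\phi(\theta,t)\qquad\text{for } t<\min\{t_*,T\}.
\]
This holds at $t=0$. At a first contact $k>0$, so $\theta$ is a local coordinate there. At an interior contact, \eqref{support} would give
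\[
\phi_t\le k_t\le\phi^2(\phi_{\theta\theta}+\phi),
\]
contrary to the choice of $t_*$. At an endpoint, \eqref{robin} gives $k_\theta=(k-\lambda)\cot\theta$. By the conditions on $\phi_0'$, the function $k-\phi$ would then increase toward the interior of the curve, which is impossible. This proves the claim. In particular, $k\le\lambda_0/2$ wherever $\theta=\pi$, for $t<\min\{t_*,T\}$.

\emph{Step 3: the singularity.} Let $[0,t^*)\subset[0,T)$ be the maximal interval on which $\theta-\pi$ has exactly two zeros $p_1(t)<p_2(t)$, both simple. Let $y_1,y_2$ be their heights. Initially
\[
y_2=\eta',\qquad h_\eta\le y_1\le2\eta,
\]
where $h_\eta>0$ does not depend on $\eta'$.

The maximum principle on $[-1,p_1(t)]$ gives $\psi_-\le\theta\le\pi$ there, so $y_1>0$. Since the $p_i$ are critical points of $y$, we have $y_i'=k(p_i)-\lambda$. As $k(p_1)<0$, Step 2 yields
\[
y_1'\le-\lambda_0,\qquad y_2'\le-\lambda_0/2\qquad\text{for } t<\min\{t_*,t^*\}.
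\]
Fix $\eta$ so small that $2\eta/\lambda_0<t_*$. The first inequality then shows that $t^*\le2\eta/\lambda_0$. It remains to prove that $t^*=T$ when $\eta'$ is small.

Suppose $t^*<T$. Then $\theta-\pi$ has a multiple zero at time $t^*$, and by Angenent's theorem it has at most one zero afterwards. Its boundary values are negative, so $\theta\le\pi$ for $t>t^*$, and by continuity for $t=t^*$. Hence
\[
y_1-y_2=-\int_{p_1}^{p_2}\sin\theta\,ds\to0\qquad\text{as } t\uparrow t^* .
\]
The common limit of $y_1$ and $y_2$ is non-negative, since $y_1>0$. The inequality for $y_2'$ now gives
\[
t^*\le2\eta'/\lambda_0,\qquad \lim_{t\uparrow t^*}y_1\le\eta' .
\]
On the other hand, by Lemma \ref{lem:local}, $|k-\lambda|\le C_\eta$ on a time interval that does not depend on $\eta'$. For small $\eta'$ we obtain
\[
\lim_{t\uparrow t^*}y_1\ge h_\eta-2C_\eta\eta'/\lambda_0>\eta',
\]
a contradiction. Therefore $T=t^*<\infty$, and $k$ is unbounded by Lemma \ref{lem:local}.
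\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}\,{\rm(ii)}]
Let $m=0$, so that $\pi<|I|<2\pi$. The directions $\cT(\theta)$, for $\theta$ in the interior of $I$, lie in no closed half-plane. Hence every vector of $\mathbb R^2$ has the form $\int_If\,\cT\,d\theta$ with a smooth $f\ge0$ supported in the interior of $I$. Choose such functions $f_0,f_1$ with
\[
\int_I(1+f_0)\cT\,d\theta=0,\qquad \int_If_1\cT\,d\theta=\vec e_1 .
\]
Since $\int_I\cT\,d\theta\ne0$, we have $f_0\not\equiv0$.

For $\ve\ge0$, consider the initial curve with radius of curvature $r=1+f_0+\ve f_1$. It has $x_+-x_-=\ve$, and it satisfies (A1) if $\ve>0$. Its length exceeds $\Psi$, so $\lambda<1=k$ at both endpoints.

For $\ve=0$, \eqref{ends} shows that $x_+-x_-<0$ at small positive times. By the continuous dependence in Lemma \ref{lem:local}, $x_+-x_-$ also becomes negative for small $\ve>0$.
\end{proof}

\end{document}
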